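\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainT}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Mob}{\textup{M\"ob}}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\HT}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Homogeneous operators of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The homogeneous scalar shifts, the homogeneous $2$-shifts and the homogeneous operators in the Cowen--Douglas class have been classified. In this paper, we find the form of every homogeneous operator that has an associated representation, and hence of every irreducible one. Such an operator is a unique triangular extension of two operators. One is assembled from the known constructions. The other is an explicit singular integral operator whose only parameter is an operator valued measure on the unitary dual. For multiplicity free integrals of the Principal series, the answer is a list of weights for the Hilbert transform. We also construct irreducible homogeneous operators that are polynomially bounded but not similar to a contraction.
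\end{abstract}

\maketitle

\section{Introduction}
We write \Mob{} for the group of conformal automorphisms of the unit disc $\mathbb D$. Hilbert spaces are complex and separable. Operators are bounded, except those obtained by differentiating a representation.

\begin{defn}
An operator $T$ with spectrum in $\overline{\mathbb D}$ is \emph{homogeneous} if $g(T)$ is unitarily equivalent to $T$ for all $g\in\Mob$. A projective unitary representation $\rho$ of \Mob{} is \emph{associated} with $T$ if $\rho(g)^*T\rho(g)=g(T)$ for all $g$.
\end{defn}

Every irreducible homogeneous operator has an associated representation \cite[Theorem 2.2]{BM}. The main problem of the subject is to classify these operators; see the survey \cite{survey}. It has been solved for scalar shifts \cite{BM}, for the Cowen--Douglas class \cite{Wi,KM}, and for bi-lateral $2$-shifts \cite{Ko,Ha}. In all these cases the associated representation is a finite sum of irreducible ones. For contractions, the problem is translated in \cite{BHM} into a problem about characteristic functions. The general problem is recorded as open in \cite{PV} and \cite{BHM}.

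In this paper, we assume nothing about the representation or about the norm of $T$. Let $Q$ be the Casimir operator of $\rho$, and put
\[R=(\cos 2\pi\sqrt Q+\cosh 2\pi)^{-1}.\]
We divide the problem according to the commutator $[R,T]$. The key fact, proved in Section 3, is that $T$ acts by one universal formula on the subrepresentation generated by the range of $[R,T]$. The formula is a Hilbert transform in the Casimir variable. The case $[R,T]=0$, which contains all the lists mentioned above, is settled in Section 4. Section 5 treats the opposite case, where the range of $[R,T]$ generates the whole space. The two cases are combined in Section 6. In Section 7 the answer is made fully explicit for multiplicity free integrals of the Principal series. Section 8 shows that the new class contains many irreducible operators. The main Theorem is in the last section.

Three limits of the result should be stated. The measures that occur are characterized by a weighted norm inequality, which we reduce to a classical one only in the multiplicity free case. In general, the off-diagonal entry of the extension is specified as a solution of a linear equation. Finally, our list contains reducible operators as well, and we give no test that picks out the irreducible ones.

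The infinitesimal form of homogeneity used below appears in \cite{PV}. Tensoring with a finite dimensional representation is the translation principle \cite{Zu}. The operations $\Phi\mapsto\Phi^\pm$ of Section 3 are the averaging and divided difference operators familiar from the Wilson polynomials. The decomposition itself is modelled on the Wold decomposition.

\section{Preliminaries}
Let $G$ be the universal cover of \Mob. A projective representation of \Mob{} lifts to a unitary representation of $G$ in which the centre acts by scalars. The lift is unique, since $G$ has no non-trivial characters. From now on, a representation is such a lift, and a \emph{pair} $(T,\rho)$ is a homogeneous operator together with an associated representation. Two pairs are \emph{equivalent} if one unitary intertwines both the operators and the representations. By Schur's lemma, an irreducible homogeneous operator belongs to exactly one pair. So it is enough to classify pairs.

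The complexified Lie algebra of $G$ consists of the vector fields $p(z)\partial_z$ with $\deg p\le2$. On the space $H^\infty$ of smooth vectors of $\rho$, put
\[F=-d\rho(\partial_z),\qquad N=\tfrac12-d\rho(z\partial_z),\qquad E=-d\rho(z^2\partial_z).\]
Then $[N,E]=E$, $[N,F]=-F$, $[F,E]=2N-1$ and $\la Ex,y\ra=\la x,Fy\ra$. The spectrum of $N$ lies in $\eta+\mathbb Z$ for some $\eta\in(-\frac12,\frac12]$, and the index $m$ always runs over $\eta+\mathbb Z$. Let $H_m$ be the eigenspace of $N$ for $m$, let $V_m=H_m\cap H^\infty$, and let $V=\sum_m V_m$. The Casimir operator
\[Q=N^2-FE=(N-1)^2-EF\]
is essentially self-adjoint and commutes with $\rho$. We have $Q\le m^2$ on both $H_m$ and $H_{m+1}$. The space $V$ is dense in $H^\infty$, and $V_m$, with its topology, is the space of vectors of $H_m$ in the domain of every power of $Q$ \cite{Ne}.

The non-trivial irreducible representations with parameter $\eta$ are the following \cite{Pu}. Each $H_m$ is at most one dimensional.
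\begin{itemize}
\item The Continuous series: $Q=q<\eta^2$, and all $m$ occur. Those with $q=-s^2\le0$ form the Principal series.
\item The holomorphic Discrete series: $Q=j^2$ with $j\in\eta+\mathbb Z$, $j\ge\eta$, and $m$ occurs when $m>j$.
\item The anti-holomorphic Discrete series: $Q=j^2$ with $j\in\eta+\mathbb Z$, $j<\frac12$, and $m$ occurs when $m\le j$.
\end{itemize}

\begin{lem}\label{inf}
\textup{(a)} If $(T,\rho)$ is a pair, then $T$ preserves $H^\infty$, and on $H^\infty$
\begin{equation}\label{rel}
[N,T]=T,\qquad [F,T]=I,\qquad [E,T]=T^2 .
\end{equation}
\textup{(b)} Let $T$ be an operator. Suppose that, for all $x$ in a dense subspace of $H^\infty$, the vector $Tx$ is smooth and \eqref{rel} holds at $x$. Then $(T,\rho)$ is a pair.
\end{lem}

\begin{proof}
The map $g\mapsto g(T)$ is smooth in norm, so (a) follows by differentiating $\rho(g)Tx=g^{-1}(T)\rho(g)x$.

For (b), let $p\partial_z$ be a real vector field with flow $g_\tau$, and let $X$ generate $\rho(g_\tau)$. The hypothesis gives $\la TXx,y\ra+\la Tx,Xy\ra=\la p(T)x,y\ra$ on a core of $X$, hence on its domain. Thus $T_\tau=\rho(g_\tau)^*T\rho(g_\tau)$ solves $T_\tau'=p(T_\tau)$, and so $T_\tau=g_\tau(T)$ for small $\tau$. The spectrum of $T$ is therefore invariant under these $g_\tau$. It lies in $\overline{\mathbb D}$, since otherwise a point of maximal modulus could be moved outwards. The elements $g$ with $\rho(g)^*T\rho(g)=g(T)$ now form a subgroup containing every one-parameter subgroup.
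\end{proof}

If a closed subspace is invariant under both $T$ and $\rho$, then the restriction to it and the compression to its complement are pairs. The adjoint $T^*$ forms a pair with the representation having generators $-E$, $1-N$, $-F$ in place of $F$, $N$, $E$. This representation has the same $Q$ and the same invariant subspaces. The trivial representation does not occur in a pair: if $Ex=Fx=0$, then $\|x\|^2=\la FTx,x\ra=0$.

For a pair, put $k=N-1-TF$ and $Y=E-T(2N-1)+T^2F$. By \eqref{rel}, both commute with $T$ and $F$, and
\begin{equation}\label{kY}
[k,Y]=Y,\qquad Q=k^2-YF .
\end{equation}
Finally, we write $c=\cosh2\pi$ and $r(q)=(\cos2\pi\sqrt q+c)^{-1}$, so that $R=r(Q)$.

\section{The commutator of a homogeneous operator with $R$}
Fix a pair $(T,\rho)$. On $\mathcal V_m=V_m\oplus V_{m+1}$, define
\begin{gather*}
\mathbf F(x,y)=(Fx,\,Fy-x),\qquad \mathbf E(x,y)=(Ex+y,\,Ey),\\
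D(x,y)=(mx-Fy,\;Ex-my),\qquad \Omega=(D+\tfrac12)^2 .
\end{gather*}
These operators depend only on $\rho$. It is checked in the Appendix that
\begin{equation}\label{cas}
D^2=Q,\qquad \mathbf{FE}=(m+\tfrac12)^2-\Omega,\qquad \mathbf{EF}=(m-\tfrac12)^2-\Omega
\end{equation}
on $\mathcal V_m$. Hence $\Omega$ and $D=\Omega-Q-\frac14$ commute with $\mathbf E$ and $\mathbf F$.

Put $\delta(x,y)=y-Tx$. The kernel $\mathcal G_m$ of $\delta$ in $\mathcal V_m$ is the graph of $T$. By \eqref{rel}, $\delta\mathbf F=F\delta$ and $\delta\mathbf E=(E-T)\delta$. Therefore
\[\delta\Omega=\Omega^\flat\delta,\qquad\text{where }\ \Omega^\flat=(m-\tfrac12)^2-(E-T)F\ \text{ on }V_{m+1}.\]
In particular $\Omega\mathcal G_m\subseteq\mathcal G_m$.

For an even function $\Phi$, define two functions of $q=\sigma^2$ by
\[\Phi^+(q)=\frac{\Phi(\sigma+\frac12)+\Phi(\sigma-\frac12)}2,\qquad \Phi^-(q)=\frac{\Phi(\sigma+\frac12)-\Phi(\sigma-\frac12)}{2\sigma}.\]
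Suppose $\Phi$ is holomorphic near the lines $\operatorname{Re}\zeta=\pm\frac12$ and the segment $I_m=[-|m|-\frac12,|m|+\frac12]$, and has polynomial growth on these lines. Then
\[\Phi[\Omega]=\Phi^+(Q)+\Phi^-(Q)D\]
acts on $\mathcal V_m$. Since $D^2=Q$, this is the operator $\Phi(D+\frac12)$: the map $\Phi\mapsto\Phi[\Omega]$ is multiplicative and sends $\zeta^2$ to $\Omega$.

Let $\A$ be the algebra of even functions that are holomorphic on an $\epsilon$-neighbourhood of $\{|\operatorname{Re}\zeta|\le\frac12\}\cup\mathbb R$, for some $\epsilon>0$, and have polynomial growth there as $|\operatorname{Im}\zeta|\to\infty$.

\begin{prop}\label{inv}
$\Phi[\Omega]\mathcal G_m\subseteq\mathcal G_m$ for every $\Phi\in\A$.
\end{prop}

\begin{proof}
Fix $\xi\in\mathcal G_m$. For $a$ in the connected set $\{\operatorname{Re}a>\frac12\}\setminus I_m$, put $\Phi_a(\zeta)=(a^2-\zeta^2)^{-1}$ and $v=\delta\Phi_a[\Omega]\xi$. Then $\Omega^\flat v=a^2v$. Taking the inner product with $v$ gives
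\begin{equation}\label{energy}
\big(a^2-(m-\tfrac12)^2\big)\|v\|^2+\|Fv\|^2=\la TFv,v\ra .
\end{equation}
The right side is at most $\|T\|\|Fv\|\|v\|$ in modulus, so $v=0$ for large real $a$. As $v$ is holomorphic in $a$, it vanishes for all $a$.

Let $\Phi\in\A$ be $O(|\zeta|^{-2})$ as $|\operatorname{Im}\zeta|\to\infty$. Let $\mathcal C$ be the right half of the boundary of a thin neighbourhood of $\{|\operatorname{Re}\zeta|\le\frac12\}\cup I_m$. Since $\Phi$ is even, Cauchy's formula reads $\Phi=\frac1{2\pi i}\int_{\mathcal C}2a\,\Phi(a)\Phi_a\,da$. The functions $a\Phi_a^\pm$, $a\in\mathcal C$, are uniformly bounded on $(-\infty,m^2]$. So the formula may be applied to $\xi$, with convergence in norm, and it gives $\delta\Phi[\Omega]\xi=0$. A general element of $\A$ is the product of such a function and a power of $(2+i)^2-\zeta^2$.
\end{proof}

Put $\E_m=\{v\in V_m:\Omega^\flat v=-v\}$.

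\begin{lem}\label{defect}
Each $\E_m$ is closed in $H_m$, and $F:\E_{m+1}\to\E_m$ is bounded and invertible.
\end{lem}

\begin{proof}
The operators $F$ and $E-T$ commute with $\Omega^\flat$. By \eqref{cas}, their products act on $\E_{m+1}$ as the non-zero scalars $(m\pm\frac12)^2+1$. So $F$ is a bijection. Equation \eqref{energy} with $a^2=-1$ shows that $\|Fv\|$ and $\|v\|$ are equivalent norms on $\E_{m+1}$. Next,
\[\|F^jv\|^2=\Big\la\prod_{l=1}^j\big((m-l)^2-Q\big)v,v\Big\ra,\qquad v\in V_m .\]
Hence on $\E_m$ the norm controls every power of $Q$, and $\E_m$ is closed.
\end{proof}

Let $\E$ be the Hilbert space of sequences $v=(v_m)$ with $v_m\in\E_m$ and $Fv_{m+1}=v_m$, normed by $\|v\|=\|v_\eta\|$. Put
\[\F=\{\Phi^-:\Phi\in\A\},\qquad \Lambda\Phi^-=\Phi^+-\Phi(i).\]
We use the variable $t=\cosh2\pi s$ on the half-line $q=-s^2<0$, and we let $\nu$ be the finite measure $\pi^{-1}s\,(t+c)^{-2}dt$ on it. The following three facts are proved in the Appendix. First, $\Lambda$ is well defined and
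\begin{equation}\label{Lambda}
\Lambda f(q)=\frac1\pi\,\mathrm{p.v.}\!\int_1^\infty\Big(\frac1{t-\cos2\pi\sqrt q}-\frac1{t+c}\Big)s\,f(-s^2)\,dt+\ell f(q).
\end{equation}
Here $\ell f(q)=0$ for $q\le0$, and for $\sigma>0$
\[\ell f(\sigma^2)=\sigma f(\sigma^2)+2\sum_{1\le j<\sigma}(\sigma-j)f\big((\sigma-j)^2\big).\]
Second, with $\Theta(\zeta)=(c-\cos2\pi\zeta)^{-1}$,
\begin{equation}\label{nu}
\lim_{\zeta\to i}\Theta(\zeta)\big(\Phi(\zeta)-\Phi(i)\big)=\int\Phi^-d\nu,\qquad\Phi\in\A .
\end{equation}
Third, $\F$ contains $e^{\tau q}$ for all $\tau>0$. So, by the Stone--Weierstrass theorem, these exponentials span a dense subspace of $L^2$ of any finite measure on $(-\infty,m^2]$.

\begin{thm}\label{key}
We have $[R,T]H_m=\E_{m+1}$. For $v\in\E$ and $f\in\F$,
\begin{align}
Tf(Q)v_m&=(mf-\Lambda f)(Q)\,v_{m+1},\label{formula}\\
[R,T]f(Q)v_m&=-\Big(\int f\,d\nu\Big)v_{m+1}.\label{comm}
\end{align}
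Equation \eqref{comm} also holds for bounded Borel functions $f$.
\end{thm}

\begin{proof}
By the definition of $\E$, the vector $(\Omega+1)(0,v_{m+1})$ lies in $\mathcal G_m$. For $\Phi\in\A$, the function $\Phi-\Phi(i)$ is divisible by $\zeta^2+1$ in $\A$. So Proposition \ref{inv} shows that $\mathcal G_m$ contains
\begin{equation}\label{xi}
\xi=(\Phi[\Omega]-\Phi(i))(0,v_{m+1})=\big(-f(Q)v_m,\ (\Lambda f-mf)(Q)v_{m+1}\big),
\end{equation}
where $f=\Phi^-$. This is \eqref{formula}. It also says that $\delta\Phi[\Omega](0,v_{m+1})=\Phi(i)v_{m+1}$.

Since $\Theta^+=r$ and $\Theta^-=0$, we have $\Theta[\Omega]=R\oplus R$. Thus
\[\delta\Theta[\Omega](x,Tx)=[R,T]x,\qquad x\in V_m .\]
The poles of $\Theta$ are simple and lie at $\pm i+\mathbb Z$. Hence $(\zeta^2+1)\Theta\in\A$, and Proposition \ref{inv} gives $(\Omega^\flat+1)[R,T]x=0$. As $\E_{m+1}$ is closed, $[R,T]H_m\subseteq\E_{m+1}$.

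The function $\Psi=\Theta\cdot(\Phi-\Phi(i))$ is also in $\A$. For $\xi$ as in \eqref{xi},
\[-[R,T]f(Q)v_m=\delta\Theta[\Omega]\xi=\delta\Psi[\Omega](0,v_{m+1})=\Psi(i)v_{m+1}.\]
By \eqref{nu}, this is \eqref{comm}. It extends to bounded Borel $f$ by approximation in $L^2$ of the sum of $\nu$ and the spectral measure of $v_m$. Taking $f=1$ gives $[R,T]H_m=\E_{m+1}$.
\end{proof}

\section{The commutator is zero}
We call a pair \emph{elementary} if $[R,T]=0$. There are two kinds of examples.

\subsection{Type I} Let $\rho$ be a direct integral of Continuous series representations. We may identify every $H_m$ with one space $\int^\oplus M_q$, in such a way that $E:H_m\to H_{m+1}$ and $F:H_{m+1}\to H_m$ are multiplication by $\sqrt{m^2-q}$. Let $k_q$ be a measurable field of operators on $M_q$ with $k_q^2=q$. Put
\begin{equation}\label{typeI}
S=(m-k_q)/\sqrt{m^2-q}:H_m\to H_{m+1},
\end{equation}
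and assume that $S$ is bounded. If $S$ is irreducible, then $q$ is constant and $k_q$ is irreducible. An irreducible operator with scalar square acts on a space of dimension at most two. So $S$ is then one of the shifts or $2$-shifts of \cite{BM,Ko,Ha}.

\subsection{Type II} Let $M_0,M_1,\dots$ be Hilbert spaces and let $y=(y_j)$ be a sequence of operators $y_j:M_j\to M_{j+1}$. Let $\mu$ act on $M_j$ as $\eta+\frac12+j>0$. On $\mathbb C[z]\otimes\sum_jM_j$, put
\[F=\partial_z,\qquad N=z\partial_z+\mu+\tfrac12,\qquad E=z^2\partial_z+2z\mu+y .\]
For $x\in M_j$, the vector $E^lx$ is a positive multiple of $z^lx$ plus terms of lower degree. Hence the space is the direct sum of the subspaces $E^lM_j$. It has a unique inner product that extends the one on $\bigoplus M_j$ and makes $E$ adjoint to $F$. The completion carries a sum of holomorphic Discrete series representations. Let $S(y)$ be multiplication by $z$, when it is bounded. For finite dimensional $\bigoplus M_j$, this is the construction of \cite{KM}.

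An operator is of type II if it has the form
\[S=\begin{pmatrix}S(y)&C\\0&S(y')^*\end{pmatrix}.\]
Here $y'$ is a second such sequence, with $-\eta \pmod 1$ in place of $\eta$. We require $C=0$ unless $\eta=0$. If $\eta=0$, then $C$ is an operator from $M_0'$ to $M_0$, extended by zero, with $y_0C=0$ and $y_0'C^*=0$.

\begin{thm}\label{elem}
The elementary pairs are exactly the direct sums of a pair of type \textup{I} and a pair of type \textup{II}.
\end{thm}

\begin{proof}
The function $r$ is injective on $(-\infty,\eta^2]$, and $R=r(\eta^2)$ on every Discrete series representation. So an elementary pair $(S,\rho)$ splits into a Continuous series part, where $S$ commutes with $Q$, and a Discrete series part. Every pair living on the Discrete series is elementary.

On the first part, $S$ has the form \eqref{typeI} for some fields $k_q$. The relation $[F,S]=I$ says that $k_q$ does not depend on $m$. Given this, on $H_m$
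\[\sqrt{m^2-q}\,\sqrt{(m+1)^2-q}\;\big([E,S]-S^2\big)=q-k_q^2 .\]
So \eqref{rel} is equivalent to $k_q^2=q$.

The second part is $H^+\oplus H^-$, with $H^+$ holomorphic and $H^-$ anti-holomorphic. The space $V\cap H^+$ consists of the vectors killed by a power of $F$. Since $[F,S]=I$, it is invariant under $S$ and equals $\mathbb C[S]\otimes\ker F$. The operator $Y$ commutes with $S$ and $F$, and its restriction to $\ker F$ is a sequence $y$ as above. Hence $S|_{H^+}=S(y)$. In the same way $S^*|_{H^-}=S(y')$.

The corner $C$ maps $H^-_m$ to $H^+_{m+1}$. Both spaces can be non-zero only for $m=\eta<\frac12$. Then $[F,C]=0$ is automatic. The remaining relation is $[E,C]=S(y)C+CS(y')^*$. On $H^-_\eta$ it reads $2\eta zC+y_0C=0$, that is, $\eta C=0$ and $y_0C=0$. For $\eta=0$, its adjoint on $H^-_{\eta-1}$ reads $y_0'C^*=0$. It is empty on the other spaces $H^-_m$. The converse follows from the same computations and Lemma \ref{inf}.
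\end{proof}

\section{The range of the commutator generates the representation}
Put $\Sigma=(-\infty,\eta^2]\cup\{(\eta+j)^2:j=1,2,\dots\}$ and
\[\gamma_m(\sigma^2)=\frac1{\Gamma(m+\sigma)\Gamma(m-\sigma)},\qquad\text{so that}\quad\gamma_m=(m^2-q)\gamma_{m+1}.\]
For $q\in\Sigma$, let $\rho_q$ be the Continuous series or holomorphic Discrete series representation with $Q=q$. Then $\gamma_m(q)\ge0$, with strict inequality exactly when $m$ occurs in $\rho_q$.

\begin{defn}
A \emph{weight} is a positive measure $W$ on $\Sigma$, with values in the operators on a Hilbert space $\E$, such that $\int\gamma_m\,dW$ is bounded for every $m$ and $\int\gamma_\eta\,dW=I$.
\end{defn}

Let $H^W_m=L^2(\gamma_mW)$. This is the Hilbert space spanned by symbols $fv_m$, for $v\in\E$ and scalar functions $f$, with
\begin{equation}\label{gram}
\la fv_m,f'v'_m\ra=\int f\bar{f'}\,\gamma_m\,d\la Wv,v'\ra .
\end{equation}
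The space $H^W=\bigoplus_mH^W_m$ carries the direct integral $\rho_W$ of the $\rho_q$ with multiplicity space $L^2(W)$. Its generators are given by
\[F(fv_{m+1})=fv_m,\qquad E(fv_m)=(m^2-q)fv_{m+1}.\]
The identity $\gamma_m=(m^2-q)\gamma_{m+1}$ shows that $\gamma_mW$ has moments of all orders. So the vectors $fv_m$, $f\in\F$, are smooth. They span a dense subspace of the smooth vectors, by the third fact before Theorem \ref{key}.

\begin{defn}
The weight $W$ is \emph{admissible} if, for some constant $C$,
\[\|mf-\Lambda f\|_{L^2(\gamma_{m+1}W)}\le C\,\|f\|_{L^2(\gamma_mW)}\]
for all $m$ and all $f$ in the algebraic tensor product $\F\otimes\E$. We then let $T_W$ be the operator on $H^W$ with
\[T_W(fv_m)=(mf-\Lambda f)v_{m+1},\qquad f\in\F,\ v\in\E .\]
\end{defn}

For a pair $(T,\rho)$, let $K$ be the smallest closed $\rho$-invariant subspace containing the range of $[R,T]$.

\begin{thm}\label{model}
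\textup{(a)} The subspace $K$ is invariant under $T$. The restriction of the pair to $K$ is equivalent to $(T_W,\rho_W)$ for an admissible weight $W$ on the space $\E$ of Section $3$.

\textup{(b)} If $W$ is an admissible weight on $\E$, then $(T_W,\rho_W)$ is a pair. Its space $\E_m$ is $\{v_m:v\in\E\}$. So $K=H^W$, and part \textup{(a)} returns $W$.
\end{thm}

\begin{proof}
(a) Define measures $W_m$ on $\E$ by $\la W_m(\Delta)v,v'\ra=\la1_\Delta(Q)v_m,v'_m\ra$. Since $v_m=Fv_{m+1}$, we have $W_m=(m^2-q)W_{m+1}$. A point of the spectrum of $Q$ outside $\Sigma$ belongs only to an anti-holomorphic representation. It has no mass for large $m$, and hence for any $m$.

On a subset of $\Sigma$ that is bounded above, $\gamma_m>0$ for all large $m$, and $\gamma_m^{-1}W_m$ does not depend on $m$. This defines $W$, and the recursion gives $W_m=\gamma_mW$ for all $m$. By Lemma \ref{defect}, $W$ is a weight.

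By \eqref{gram}, the map $fv_m\mapsto f(Q)v_m$ is an isometry of $H^W$ into $H$. It intertwines $N$, $E$ and $F$ on the vectors with compactly supported $f$, which are analytic. So it intertwines $\rho_W$ and $\rho$. By Theorem \ref{key}, its range is $K$. Now \eqref{formula} shows that $K$ is invariant under $T$, that $W$ is admissible, and that $T|_K$ corresponds to $T_W$.

(b) The computation \eqref{xi} involves only the representation. It shows that the graph of $T_W$ over $\F\otimes\E$ is spanned by the vectors
\[\Psi[\Omega](\Omega+1)(0,v_{m+1}),\qquad\Psi\in\A,\ v\in\E .\]
We have $\mathbf F(0,v_{m+1})=(0,v_m)$, and so $\mathbf E(0,v_m)=((m-\frac12)^2-\Omega)(0,v_{m+1})$ by \eqref{cas}. Since $\mathbf E$ and $\mathbf F$ commute with $\Psi[\Omega]$, they preserve this graph. That is precisely \eqref{rel} on $\F\otimes\E$. By Lemma \ref{inf}(b), $(T_W,\rho_W)$ is a pair.

Taking $\Psi=1$ shows that $v_{m+1}\in\E_{m+1}$. By \eqref{comm}, the space $\E_\eta=[R,T_W]H^W_{\eta-1}$ lies in the closure of $\{v_\eta:v\in\E\}$. This set is closed, because $\|v_\eta\|=\|v\|$. Lemma \ref{defect} gives the claim for the other $m$.
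\end{proof}

\begin{cor}\label{full}
If $(T,\rho)$ is not elementary, then $\rho$ contains $\int^\oplus_{q<0}\rho_q\,dq$.
\end{cor}

\begin{proof}
Take $v\ne0$ in $\E$. By \eqref{comm}, $\nu$ is absolutely continuous with respect to $\la Wv,v\ra$.
\end{proof}

\section{The general case}
Let $W$ be an admissible weight, and let $(S,\rho_S)$ be an elementary pair on $H^S$ with the same $\eta$. Either may be zero. We consider the operators $Z:H^S\to H^W$ that preserve smooth vectors and solve the linear system
\begin{equation}\label{Z}
[N,Z]=Z,\qquad[F,Z]=0,\qquad[E,Z]=T_WZ+ZS .
\end{equation}
Two triples $(W,S,Z)$ and $(W',S',Z')$ are \emph{equivalent} if there are a unitary $u_1:\E\to\E'$ with $u_1W=W'u_1$, and an equivalence $u_2$ of the two elementary pairs, such that $Z'u_2=(1\otimes u_1)Z$.

\begin{thm}\label{tri}
The assignment
\[(W,S,Z)\longmapsto\left(\begin{pmatrix}T_W&Z\\0&S\end{pmatrix},\ \rho_W\oplus\rho_S\right)\]
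is a bijection from equivalence classes of triples onto equivalence classes of pairs.
\end{thm}

\begin{proof}
By Lemma \ref{inf}, the matrix gives a pair exactly when \eqref{Z} holds. Given any pair, write $T$ as a matrix on $K\oplus K^\perp$. The first diagonal entry is $T_W$, by Theorem \ref{model}(a). The second commutes with $R$, since $K$ contains the range of $[R,T]$. So the map is onto.

Now let $T$ be the matrix of a triple. As $S$ is elementary, the range of $[R,T]$ lies in $H^W$. So the eigenspaces $\E_m$ of $T$ are those of $T_W$. By Theorem \ref{model}(b), the pair determines $\E$, $W$ and $K=H^W$, and then $S$ and $Z$. Hence equivalent pairs come from equivalent triples. The converse is clear.
\end{proof}

We now describe $Z$. Let $K_*$ be the subspace $K$ of the adjoint pair. Then $K_*^\perp$ is the largest $\rho$-invariant subspace on which $[R,T]$ vanishes. It is invariant under $T$, and the restriction is elementary. Let $P_-$ and $P_+$ be the spectral projections of $Q$ for $(-\infty,0)$ and $[0,\infty)$.

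\begin{thm}\label{two}
$K\cap K_*^\perp=P_+K$ and $K_*\cap K^\perp=P_+K_*$.
\end{thm}

\begin{proof}
By symmetry, it is enough to prove the first equality. Put $K_0=K\cap K_*^\perp$. Since $\nu$ lives on $q<0$, equation \eqref{comm} gives $P_+K\subseteq K_0$. The projections $P_\pm$ are functions of $R$, so they commute with $T$ on $K_0$. Therefore $P_-TP_+=0$ on $K$. It remains to show that $P_-K_0=0$.

The function
\[b(\zeta)=\frac{\cosh\pi-\cos\pi\zeta}{\cosh\pi+\cos\pi\zeta}\]
is in $\A$ and vanishes at $\pm i$. For $s>0$, we have $b(is\pm\frac12)=e^{\pm i\theta}$ with $\theta=\theta(s)$ real. We regard $s$ and $\theta$ as functions of $Q$ on the range of $P_-$. Put $\psi=(r(0)-R)P_-$, and on $K\cap H_{m+1}$ define
\[L_n=P_-\Big(\cos n\theta-(m-TF)\frac{\sin n\theta}s\Big)\psi,\qquad n\in\mathbb Z .\]
The $L_n$ are uniformly bounded, because $\sqrt{m^2+s^2}\,(r(0)-r(-s^2))/s$ is a bounded function.

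Let $p$ be a polynomial, and let $\Phi=b^n\,(r(0)-\Theta)\,p(\Theta)$. For large $n$, $\Phi$ is in $\A$ and $\Phi(i)=0$. Then \eqref{formula} reads
\[\big(\Phi^+(Q)-(m-TF)\Phi^-(Q)\big)v_{m+1}=0 .\]
On $q=-s^2$, we have $\Phi^+=(r(0)-r)p(r)\cos n\theta$ and $\Phi^-=(r(0)-r)p(r)s^{-1}\sin n\theta$. Applying $P_-$ and using $P_-TP_+=0$, we get $L_np(R)v_{m+1}=0$. Since $r$ is injective on $q<0$, the vectors $P_-p(R)v_{m+1}$ span a dense subspace of $P_-K\cap H_{m+1}$. Hence $L_n\to0$ strongly as $n\to+\infty$.

On $P_-K_0$ the pair is of type I. There $m-TF=k$ commutes with $Q$, and $k^2=-s^2$. So $L_{-n}L_n=\psi^2$ on $P_-K_0\cap H_{m+1}$. Letting $n\to\infty$, we see that $\psi^2$ vanishes on this space. But $\psi$ is injective on the range of $P_-$.
\end{proof}

Thus \eqref{formula} and Theorem \ref{elem} describe $T$ on $K+K_*^\perp$, which is dense in $(P_+K_*)^\perp$. In the same way they describe $T^*$ on a dense subspace of $(P_+K)^\perp$. The only part of $Z$ not covered by these formulae goes from $P_+K_*$ to $P_+K$, so it involves no $\rho_q$ with $q<0$.

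This part, like all of $Z$, is a Cauchy singular integral. Indeed, $\beta=[R,Z]$ maps $H^S_m$ into $\E_{m+1}$. If $\Delta$ and $\Delta'$ are disjoint compact sets, Rosenblum's formula \cite{Ro} gives
\[1_\Delta(R)\,Z\,1_{\Delta'}(R)=\frac1{2\pi i}\oint(a-R)^{-1}1_\Delta(R)\,\beta\,1_{\Delta'}(R)(a-R)^{-1}da,\]
where the contour winds once around $\Delta$ and not around $\Delta'$.

\section{The associated representation is a direct integral of Principal series representations}
In this section $P_+=0$. In other words, $\rho$ is a direct integral of Principal series representations with $s>0$. Theorem \ref{two} then gives the following.

\begin{cor}\label{sum}
The subspaces $K$ and $K_*^\perp$ have zero intersection and dense sum. So $T$ is the closure of the algebraic direct sum of $T_W$ and an operator of type \textup{I}.
\end{cor}

We turn to multiplicity one. Recall that $t=\cosh2\pi s$, and note that $\gamma_m=|\Gamma(m+is)|^{-2}$. Let
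\[\HT g(t)=\frac1\pi\,\mathrm{p.v.}\!\int_1^\infty\frac{g(t')}{t'-t}\,dt'\]
be the Hilbert transform on $(1,\infty)$. Let $w$ be a measurable function on $(1,\infty)$ with $0<w<\infty$ almost everywhere. On $\bigoplus_mL^2(\gamma_mw\,dt)$, let $T_w$ send $h$ in the $m$-th summand to
\[T_wh=mh-\HT(sh)\]
in the next one. We say that $w$ is admissible if there is a constant $C$ such that
\begin{equation}\label{tw}
\int|\HT g|^2\,\gamma_{m+1}w\,dt\le C\int|g|^2s^{-2}\gamma_mw\,dt
\end{equation}
for all $m$ and all bounded $g$ with compact support in $(1,\infty)$. For each $m$, this is a two weight inequality of the kind characterized in \cite{LSSU,La}.

\begin{thm}\label{mf}
\textup{(a)} If $w$ is admissible, then $T_w$ extends to a homogeneous operator with associated representation $\int^\oplus_{q<0}\rho_q\,dq$. Two such pairs are equivalent if and only if the ratio of the two functions $w$ is constant.

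\textup{(b)} Let $(T,\rho)$ be a pair with $P_+=0$ and $\rho$ multiplicity free. Then $T$ is the orthogonal direct sum of a unitary operator and at most one operator $T_w$, with $w$ admissible. If $T$ is irreducible, then $T=T_w$.
\end{thm}

\begin{proof}
Put $dW=(t+c)^{-2}w\,dt$ and $h=f/(t+c)$. Then $f\mapsto h$ maps $L^2(\gamma_mW)$ unitarily onto $L^2(\gamma_mw\,dt)$. By \eqref{Lambda}, $\Lambda f=(t+c)\HT(sh)$ for $f\in\F$. So the formula for $T_W$ becomes the formula for $T_w$. Multiplication by $m$ is a contraction from the $m$-th summand to the next, since $m^2\gamma_{m+1}\le\gamma_m$. We claim that $w$ is admissible if and only if a constant multiple of $W$ is an admissible weight.

Suppose $W$ is admissible, and take $g$ as in \eqref{tw}. Approximate $f=(t+c)g/s$ by $f_j\in\F$ in $L^2(\gamma_mW+\nu)$. Then $g_j=sf_j/(t+c)$ tends to $g$ in $L^1(dt/t)$. By Kolmogorov's weak type inequality, $\HT g_j\to\HT g$ locally in measure. Hence $T_Wf$ is given by the formula for $T_w$, and \eqref{tw} follows.

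Conversely, assume \eqref{tw}. Let $g$ be the indicator of a set of positive measure, inside a short interval, on which $w$ is bounded. Away from this interval, $|\HT g|\ge\epsilon/t$. Two such choices with disjoint intervals give $\int\gamma_{m+1}w\,t^{-2}dt<\infty$ for all $m$. So a multiple of $W$ is a weight. For $f\in\F$, apply \eqref{tw} to the restrictions of $sf/(t+c)$ to $[1+\frac1j,j]$. Fatou's lemma shows that $W$ is admissible. This proves the claim, and (a) follows from Theorem \ref{model}.

For (b), write $H_m$ as a scalar $L^2$ space on which $Q$ is multiplication by $q$. Suppose $v,v'\in\E$ are linearly independent. Choose Borel representatives of $v_m$ and $v_m'$, and put
\[f=v'_m/(1+|v_m|+|v'_m|),\qquad f'=v_m/(1+|v_m|+|v'_m|).\]
Then $(\varphi f)(Q)v_m=(\varphi f')(Q)v'_m$ for every bounded Borel $\varphi$. By \eqref{comm}, $f'=0$ almost everywhere for $\nu$. So $v_m=1_\Delta(Q)v_m$ for a $\nu$-null set $\Delta$. This contradicts \eqref{comm} with $f=1$. Therefore $\dim\E\le1$.

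Suppose $\dim\E=1$. By \eqref{comm}, $\nu\ll W$. If $\nu(\Delta)=0$, then $1_\Delta(Q)K\subseteq K\cap K_*^\perp=0$. So $W$ is equivalent to Lebesgue measure, and $T|_K=T_w$ by the claim. Since $\rho$ is multiplicity free, $K$ is the absolutely continuous subspace of $Q$. The same is true of $K_*$. Hence $K$ reduces $T$.

Whatever the dimension of $\E$, the part of $T$ on $K^\perp$ is of type I with scalars $k_q=\pm is$. By \eqref{typeI}, it is unitary.
\end{proof}

The next proposition supplies many admissible functions. Its proof is the interpolation argument of \cite{Pe}. Put $u=t-\cos2\pi\eta$.

\begin{prop}\label{A2}
If $\HT$ is bounded on both $L^2(\omega\,dt)$ and $L^2(u\omega\,dt)$, then $w=s^2\omega$ is admissible.
\end{prop}

\begin{proof}
Since $s^2\gamma_{m+1}\le\gamma_m$, it is enough to bound $\HT$ on $L^2(\gamma_m\omega)$ uniformly in $m$. The product formula for $1/\Gamma$ shows that $|\Gamma(a+is)|^{-2}$ increases with $s$ for every real $a$. The reflection formula gives $\gamma_m\gamma_{1-m}=u/2\pi^2$. Thus, as functions of $u$, $\gamma_m$ increases and $\gamma_m/u$ decreases. Such a function is within a factor $2$ of a concave one, that is, of a positive superposition of $1$, $u$ and the functions $\min(u,\tau)$. Splitting $g$ at $u=\tau$ shows that $\HT$ is bounded on $L^2(\min(u,\tau)\omega)$, uniformly in $\tau$.
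\end{proof}

By the theorem of Hunt, Muckenhoupt and Wheeden \cite{HMW}, the hypothesis holds when $\omega$ and $u\omega$ are restrictions of $A_2$ weights on the line. For example, we may take $\omega=u^{-\alpha}e^\varphi$, with $0<\alpha<1$ and $\varphi$ any bounded real function.

\section{Irreducible examples}
We first give a way to recognise irreducibility.

\begin{lem}\label{irr}
Let $(T,\rho)$ be a pair for which $Y$ is injective on $H^\infty$. Then every operator commuting with $T$, $T^*$ and the spectral projections of $Q$ commutes with $\rho$.
\end{lem}

\begin{proof}
These operators form a von Neumann algebra normalized by $\rho(G)$. Let $\mathcal B$ be the span of the averages $\int\varphi(g)\rho(g)B\rho(g)^*dg$, with $B$ in this algebra and $\varphi\in C_c^\infty(G)$. It is weakly dense, preserves $H^\infty$, and is stable under commutators with $E$, $F$ and $N$. For $B\in\mathcal B$, the operators $[k,B]$, $[Y,B]$ and $[F,B]$ are polynomials in $T$ with coefficients in $\mathcal B$. By \eqref{kY},
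\[0=[Q,B]=k[k,B]+[k,B]k-[Y,B]F-Y[F,B].\]
Taking the commutator with $T$ gives $[Y,B]=0$, for every $B\in\mathcal B$. So $Y$ commutes with $[k,B]$ and $[F,B]$. Taking the commutator with $Y$ now gives $2Y[k,B]=0$. Hence $[k,B]=0$, and then $[F,B]=0$. It follows that $B$ commutes with $N$ and $E$ as well.
\end{proof}

An operator $A$ with spectrum in $\overline{\mathbb D}$ is \emph{M\"obius bounded} if $\sup_g\|g(A)\|<\infty$ \cite{Sh}. Let $\lambda$ be the left regular representation of \Mob; here $\eta=\frac12$. The usual averaging construction $\hat Af(g)=g(A)f(g)$, on vector valued $L^2(\Mob)$, gives a pair $(\hat A,\lambda\otimes I)$.

For the scalar $A=1$, we get the unitary operator $U$ of multiplication by $g(1)$. In Mackey's theory \cite{Ma}, $(U,\lambda)$ is the system of imprimitivity induced from the regular representation of the stabilizer of $1$, which is the $ax+b$ group. That representation is the sum of infinitely many copies of each of two irreducible ones. Hence $\lambda\otimes I\cong\lambda$, and
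\[(U,\lambda)=\bigoplus_{j\ge1}(U_j,\lambda_j),\]
where only scalars commute with both $U_j$ and $\lambda_j$.

\begin{thm}\label{ex}
Let $a:\mathbb R\to[\frac12,2]$ be an injective Borel function with $a(q)\to1$ as $|q|\to\infty$. Then $T=a(Q)U_ja(Q)^{-1}$ is an irreducible homogeneous operator that is not elementary. Its unitary equivalence class determines $a$ almost everywhere on $(-\infty,0)$.
\end{thm}

\begin{proof}
We compute $Y$ for $(U,\lambda)$. At the point $g$, it is differentiation on the left along $(z-g(1))^2\partial_z$. This field is $g'(1)$ times the image of $(z-1)^2\partial_z$ under $g$. So $Y$ is a constant multiple of $g'(1)X$, where $X$ is differentiation on the right along the parabolic subgroup fixing $1$. The function $g'(1)$ is right invariant under this subgroup, and no non-zero $L^2$ function is. Therefore $Y$ is injective on $H^\infty$, and $YC_c^\infty(\Mob)$ is dense.

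By \eqref{kY}, $[Q,U^n]=-nU^{n-1}Y$. If $f$ is bounded with compact support and $x\in C_c^\infty(\Mob)$, then
\[\|f(Q)U^{n-1}Yx\|\le n^{-1}\big(\|Qf(Q)\|\|x\|+\|f(Q)\|\|Qx\|\big).\]
Hence $f(Q)U^n\to0$ strongly, for every bounded $f$ vanishing at infinity. Taking $f=a^2-1$, we get $T^{*n}T^n\to a(Q)^{-2}$ weakly.

So an operator commuting with $T$ and $T^*$ commutes with $a(Q)$. It then commutes with $U_j$, $U_j^*$ and, since $a$ is injective, with the spectral projections of $Q$. By Lemma \ref{irr}, it is a scalar.

For $\eta=\frac12$, no non-zero operator of type II is invertible. So if $T$ were elementary, $U_j$ would commute with $Q$. This contradicts $f(Q)U^n\to0$. Finally, a unitary equivalence between two such operators intertwines their representations and the limits $a(Q)^{-2}$. The last assertion follows from Corollary \ref{full}.
\end{proof}

\begin{thm}\label{univ}
Let $A$ be M\"obius bounded. There are an irreducible homogeneous operator $T$ and a constant $C$ such that $\|p(A)\|\le C\|p(T)\|$ for all matrix valued polynomials $p$. If $A$ is polynomially bounded, so is $T$.
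\end{thm}

\begin{proof}
Let $A'=\bigoplus_l(1-2^{-l})A$. For $0<\tau<1$, the operator $g(\tau A)$ is a Poisson average of the operators $g(e^{i\theta}A)$. So $A'$ is M\"obius bounded. Put $B=\hat{A'}$. Then $\|p(A)\|\le\|p(B)\|$, and $B$ is polynomially bounded if $A$ is. Also $B^nx\to0$ and $B^{*n}x\to0$ for a dense set of $x$, namely the compactly supported functions with values in finitely many summands.

Let $T'=\bigoplus_ja_j(Q)U_ja_j(Q)^{-1}$, where the functions $a_j$ in Theorem \ref{ex} are chosen so that the summands are inequivalent. Since $T'$ is similar to a unitary, no non-zero operator intertwines $T'$ and $B$, in either direction.

By Corollary \ref{full}, there are non-zero intertwiners $X_j$ from $\lambda_j$ to $\lambda_{j+1}$, and we may assume $\sum\|X_j\|<\frac14$. Choose an invertible intertwiner $J$ from $\lambda\otimes I$ to $\lambda$ with $JJ^*=I+\sum(X_j+X_j^*)$. Put
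\[T=\begin{pmatrix}I&J\\0&I\end{pmatrix}\begin{pmatrix}T'&0\\0&B\end{pmatrix}\begin{pmatrix}I&-J\\0&I\end{pmatrix}.\]
This operator is homogeneous and has the stated norm properties.

Let $P$ be an orthogonal projection commuting with $T$. Because there are no intertwiners, $P$ preserves the first summand and the subspace $\{(Jx,x)\}$. So $P=P'\oplus P''$ with $P'J=JP''$. Then $P'$ commutes with $T'$, so it is $0$ or $I$ on each summand of $T'$. It also commutes with $JJ^*$, so these values agree. Hence $P$ is $0$ or $I$.
\end{proof}

\begin{cor}\label{counter}
\textup{(a)} There is an irreducible homogeneous operator that is polynomially bounded but not similar to a contraction.

\textup{(b)} For every $\epsilon>0$, there is an irreducible homogeneous operator $T$ with $\inf_{n\ge1}n^{\epsilon-1}\|T^n\|>0$.
\end{cor}

\begin{proof}
For (a), let $A$ be Pisier's polynomially bounded operator that is not similar to a contraction \cite{Pi}. If $T$ were similar to a contraction, $A$ would be completely polynomially bounded. By Paulsen's theorem \cite{Pa}, $A$ would then be similar to a contraction.

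For (b), note that M\"obius boundedness is the same as the Kreiss condition $\sup_{|z|>1}(|z|-1)\|(z-A)^{-1}\|<\infty$ \cite{Sh}. There are Hilbert space operators satisfying this condition with $\|A^n\|\asymp n^{1-\epsilon}$; see \cite{BoM}, which builds on \cite{STW}.
\end{proof}

In particular, the bound $\|T^n\|=O(\sqrt n)$, which Shields conjectured for M\"obius bounded operators, fails even for irreducible homogeneous operators.

\section{Conclusion}
Sections 4 and 5 gave the two kinds of building block, and Section 6 showed that every pair is made from one of each. Together with Sections 7 and 8, this proves our main result.

\begin{mainT}
Let $T$ be a homogeneous operator with an associated representation $\rho$; for instance, let $T$ be any irreducible homogeneous operator.

$(a)$ Up to unitary equivalence,
\[T=\begin{pmatrix}T_W&Z\\0&S\end{pmatrix},\]
where $W$ is an admissible weight, $S$ is a direct sum of operators of types \textup{I} and \textup{II}, and $Z$ solves the linear system \eqref{Z}. Every such matrix is homogeneous. Two irreducible homogeneous operators are unitarily equivalent if and only if their triples $(W,S,Z)$ are equivalent.

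$(b)$ If $\rho$ is a direct integral of Principal series representations with $s>0$, then $T$ is the closure of the algebraic direct sum of $T_W$ and an operator of type \textup{I}.

$(c)$ If, in addition, $\rho$ is multiplicity free and $T$ is irreducible, then $T$ is the operator $h\mapsto mh-\HT(sh)$ for a function $w$ satisfying \eqref{tw}. This function is unique up to a constant factor.

$(d)$ There is a continuum of inequivalent irreducible homogeneous operators with $W\ne0$. There are also irreducible homogeneous operators that are polynomially bounded but not similar to a contraction, and others whose powers grow at least like $n^{1-\epsilon}$.
\end{mainT}

\appendix
\section{Computations}
\subsection*{(I) Proof of \eqref{cas}} We have $FE=m^2-Q$ on $V_m$ and $EF=m^2-Q$ on $V_{m+1}$. So, for $(x,y)\in\mathcal V_m$,
\begin{align*}
D^2(x,y)&=(m^2x-FEx,\ m^2y-EFy)=Q(x,y),\\
\mathbf{FE}(x,y)&=(FEx+Fy,\ FEy-Ex-y)=(m^2+m-Q-D)(x,y),\\
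\mathbf{EF}(x,y)&=(EFx+Fy-x,\ EFy-Ex)=(m^2-m-Q-D)(x,y).
\end{align*}
It remains to note that $\Omega=Q+D+\frac14$.

\subsection*{(II) Proof of \eqref{Lambda} and \eqref{nu}} Let $\Phi\in\A$ and $f=\Phi^-$, and let $|\operatorname{Re}\zeta|<\frac12$. The function
\[\kappa(a)=\pi\sin2\pi a\,\Big(\frac1{\cos2\pi\zeta-\cos2\pi a}-\frac1{c-\cos2\pi a}\Big)\]
has period $1$ and decays exponentially as $|\operatorname{Im}a|\to\infty$. For $\zeta\ne0,\pm i$, its poles in the strip are $\pm\zeta$, with residue $\frac12$, and $\pm i$, with residue $-\frac12$. Integrate $\Phi\kappa$ around the strip, using $\Phi(is+\frac12)-\Phi(is-\frac12)=2is\,f(-s^2)$. Since $dt=2\pi\sinh2\pi s\,ds$, we obtain
\[\Phi(\zeta)-\Phi(i)=\frac1\pi\int_1^\infty\Big(\frac1{t+\cos2\pi\zeta}-\frac1{t+c}\Big)s\,f(-s^2)\,dt .\]
By continuity this holds in the whole open strip, and at $\zeta=\pm\frac12$. Multiplying by $\Theta(\zeta)$ and letting $\zeta\to i$ gives \eqref{nu}.

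Fix $s_0>0$. As $\zeta\to is_0\pm\frac12$, the point $-\cos2\pi\zeta$ tends to $\cosh2\pi s_0$ from the two sides of the real axis. So Plemelj's formula gives \eqref{Lambda} for $q<0$. For $\sigma\ge0$, we have $\Phi^+(\sigma^2)=\sigma f(\sigma^2)+\Phi(\sigma-\frac12)$. Repeated use of $\Phi(\tau+\frac12)=\Phi(\tau-\frac12)+2\tau f(\tau^2)$ moves the argument of $\Phi$ into $[-\frac12,\frac12]$. This gives \eqref{Lambda} for $q\ge0$.

\subsection*{(III) The functions $e^{\tau q}$} Write $e^{\tau\sigma^2}=\int_{\mathbb R}g(x)e^{\sigma x}dx$, where $g$ is a centred Gaussian. The function
\[\Phi(\zeta)=-\int_{\mathbb R}\frac{g'(x)}{\sinh(x/2)}\,e^{\zeta x}\,dx\]
is even, entire and bounded on vertical strips. Moreover,
\[\Phi(\sigma+\tfrac12)-\Phi(\sigma-\tfrac12)=-2\int g'(x)e^{\sigma x}dx=2\sigma e^{\tau\sigma^2}.\]
So $\Phi\in\A$ and $\Phi^-(q)=e^{\tau q}$.

\end{document}
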